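\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\SS}{{\mathcal S}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\Bun}{{\operatorname{Bun}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\val}{\operatorname{val}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
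\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\title[Schwartz $\kappa$-densities via dilations]
{Schwartz $\kappa$-densities on the stack of rank $2$ bundles via dilations of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braverman, Kazhdan and Polishchuk proved that for $\Re(\kappa)\ge 1/2$ a Schwartz
$\kappa$-density on the stack of rank $2$ bundles with fixed determinant, on a curve over
a local field, gives a smooth $\kappa$-density on the moduli space of very stable bundles.
We give a short proof, based on a Tate integral in one variable, which treats all local
fields together. It shows in addition that the integral over every very stable orbit
converges absolutely. The same construction yields their boundedness theorem.
\end{abstract}

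\maketitle

\section{Introduction}

Fix a local field $F$, of any characteristic, a smooth projective geometrically connected
curve $C$ of genus $g\ge 2$ over $F$, and a line bundle $L_0$ of degree $d$ on $C$.
We write $\Bun$ for the stack of rank $2$ bundles $E$ with an isomorphism $\det E\simeq L_0$.

The Schwartz spaces $\SS(\Bun,|\om|^\kappa)$, defined in \cite{GK} for non-archimedean $F$
and in \cite{Sak} for archimedean $F$, are among the function spaces of the analytic
Langlands correspondence (see \cite{EFK}, \cite{BK}). An element of such a space is
represented by a Schwartz section on a variety $X$ such that $[X/\GL_N]$ is open in $\Bun$.
To evaluate it at a bundle one integrates over the corresponding orbit. The orbit need not
be closed, so neither convergence nor smooth dependence on the bundle is automatic.

A bundle $E$ is {\it very stable} if the only nilpotent map $E\to E\ot\om_C$ is zero.
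Let $M$ be the coarse moduli space of very stable bundles in $\Bun$. Braverman, Kazhdan and
Polishchuk \cite[Thm.\ 6.8]{BKP} showed that for $\Re(\kappa)\ge 1/2$ the orbital integrals
converge as distributions on $M(F)$ and give a map
$$\pi_\kappa:\SS(\Bun,|\om|^\kappa)\to C^\infty(M(F),|\om_M|^\kappa).$$
Our main result is a direct proof of this (Theorem \ref{main-thm}). The proof also gives
absolute convergence on every very stable orbit, a point left open in \cite[Sec.\ 5.1]{BKP}.
We then recover the companion result \cite[Thm.\ 6.9]{BKP}, which says that for
non-archimedean $F$ the Schwartz space of $\Bun$ is that of a substack of finite type
(Theorem \ref{bound-thm}). These two statements make up \cite[Conj.\ 3.5(1)]{BK} for
$\operatorname{SL}_2$.

As in \cite{BKP}, we remove the unstable strata one at a time. There this is done by vanishing
theorems for coinvariants, proved separately for the two kinds of local fields and with a
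holomorphic parameter, followed by analytic continuation from the line $\Re(\kappa)=1$
\cite[Sec.\ 2--5]{BKP}. We replace all of this by one formula. The unstable bundles that
matter have the form $A\oplus A^{-1}L_0$, and near them $\Bun$ is smoothly covered by the
space of extensions of $A$ by $A^{-1}L_0$. Multiplying an extension class by $t\in F^*$
does not change the bundle, and it multiplies the density against which we integrate by
$|t|^z$, where
$$z=(2\kappa-1)(2\deg A-d)+g-1.$$
For $\Re(\kappa)\ge1/2$ we have $\Re(z)>0$, so the integral over $t$ converges. Performing it
first replaces a Schwartz section by one which is supported away from the stratum and has the
same orbital integrals.

Several ingredients come from earlier work. Lemma \ref{limit-lem} on limits of very stable
bundles and the weight computation in Lemma \ref{ext-lem} are due to Braverman, Kazhdan and
Polishchuk \cite[Lem.\ 6.3--6.5]{BKP}; we include the short proofs. Spaces of extensions and
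their contracting action were used by Drinfeld and Gaitsgory \cite[Sec.\ 5, 6]{DG} for
$D$-modules, and our argument can be viewed as an analog of their contraction principle for
integrals. Kazhdan and Polishchuk \cite[Sec.\ 2.3, 3.1]{KP} change charts by Fubini's theorem
and use a projectivized space of extensions to study $\pi_\kappa$ near stable bundles, while
keeping the extension lemma of \cite{BKP}. The integral over $t$, and its regularization in the
proof of Theorem \ref{bound-thm}, go back to \cite{Tate}.

In Section \ref{Schw-sec} we list the two standard facts about Schwartz sections that we use
and introduce averaging over dilations. Section \ref{int-sec} sets up the orbital integrals.
Section \ref{Bun-sec} contains the geometry of rank $2$ bundles and, in
Sec.\ \ref{main-sec}, the proofs of the two theorems.

\section{Schwartz spaces}\label{Schw-sec}

\subsection{Schwartz sections on varieties}

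By a variety we mean a smooth separated $F$-scheme of finite type. We use the normalized
absolute value on $F$. For non-archimedean $F$, a smooth function means a locally constant one.

Algebraic line bundles $L_i$ on a variety $Y$ and numbers $\kappa_i\in\C$ define a complex line
bundle $\La=\bigotimes|L_i|^{\kappa_i}$ on $Y(F)$. Sections of $|\om_Y|$ are called densities.
For non-archimedean $F$, the space $\SS(Y,\La)$ consists of smooth sections with compact support.
For archimedean $F$, $Y$ affine and $L_i$ trivialized, it consists of smooth functions $f$ such
that $Df$ is bounded for every real algebraic differential operator $D$. For general $Y$ one takes
finite sums of such functions on affine open subsets, extended by zero; this is a Fr\'echet space.
The following facts hold.

\begin{enumerate}
\item[(S1)] Exterior products of Schwartz sections are Schwartz, and so are their restrictions to
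closed subvarieties. If $U\sub Y$ is open, a Schwartz section on $Y$ which vanishes near
$(Y\setminus U)(F)$ is Schwartz on $U$.
\item[(S2)] For a smooth morphism $q:Y'\to Y$, integration over the fibers converges absolutely and
gives a map $q_*:\SS(Y',q^*\La\ot|\om_q|)\to\SS(Y,\La)$. This map is onto if $q$ is onto on
$F$-points.
\end{enumerate}

For non-archimedean $F$, (S1) is clear and (S2) follows from the implicit function theorem. For
archimedean $F$ see \cite[Sec.\ 4, 5]{AG} and \cite[Thm.\ B.2.4]{AGS}. The twist by $\La$ is removed
by a partition of unity \cite[Thm.\ 5.2.1]{AG}, since its transition functions are tempered.

\begin{lemma}\label{dom-lem}
For $f\in\SS(Y,\La)$ there is $f^+\in\SS(Y,\bigotimes|L_i|^{\Re(\kappa_i)})$ with $|f|\le f^+$.
\end{lemma}

\begin{proof}
For non-archimedean $F$ take $f^+=|f|$. Otherwise we may assume that $\La$ is trivial and $Y$ is
affine, so that $Y(F)$ is closed in some $\R^n$. For $k\in\Z^n$ let $c_k\ge0$ be the supremum of $|f|$
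on the cube $k+[0,1]^n$. The numbers $c_k$ decrease rapidly. Take the restriction of
$\sum_k c_k\chi(y-k)$ to $Y(F)$, where $\chi\in C_c^\infty(\R^n)$ is nonnegative and equals $1$ on
$[0,1]^n$.
\end{proof}

\subsection{Averaging over dilations}

Let $r\ge 1$. Fix a Haar measure $d^\times t$ on $F^*$ and a smooth compactly supported function
$\beta\ge0$ on $F^r\setminus 0$ such that
\begin{equation}\label{beta-eq}
\int_{F^*}\beta(tv)\,d^\times t=1\quad\text{for all } v\ne0.
\end{equation}
(Start with any $\beta$ that is positive on the set $\max|v_i|=1$, and divide it by this integral.)
Let $Y$ and $\La$ be as above, and let $\de_t(y,v)=(y,tv)$ be the dilations of $Y\times\A^r$.
For $f\in\SS(Y\times\A^r,\La)$ and $\Re(z)>0$, set
$$T_zf(y,v)=\beta(v)\int_{F^*}f(y,tv)\,|t|^z\,d^\times t .$$

\begin{lemma}\label{av-lem}
(i) One has $T_zf\in\SS(Y\times(\A^r\setminus0),\La)$.

\noindent
(ii) Let $\Omega\sub Y(F)\times(F^r\setminus0)$ be a submanifold preserved by dilations, and let $\mu$
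be a continuous $\La^{-1}$-valued density on $\Omega$ with $\de_t^*\mu=|t|^z\mu$. If $f\mu$ is
nonnegative or absolutely integrable, then so is $T_zf\cdot\mu$, and
$\int_\Omega T_zf\cdot\mu=\int_\Omega f\mu$.
\end{lemma}

\begin{proof}
(i) Applying (S2) to an open cover, we may assume that $Y$ is affine and $\La$ is trivial. Let $v$ range
over the support of $\beta$, which is compact and does not contain $0$. For non-archimedean $F$,
the function $f(y,tv)$ vanishes unless $(y,t)$ lies in a fixed compact subset of $Y(F)\times F$, and it
is locally constant in $(y,v)$ uniformly in $t$. For archimedean $F$, for every algebraic differential
operator $D$ in $(y,v)$ and every $k$, we have $D[f(y,tv)]=O((1+|t|)^{-k})$ uniformly in $(y,v)$.
Since $\int_{|t|\le1}|t|^{\Re(z)}d^\times t<\infty$, in both cases $T_zf$ is Schwartz on $Y\times\A^r$.
It vanishes near $v=0$, so (S1) applies.

\noindent
(ii) We have $T_zf\cdot\mu=\beta\int_{F^*}\de_t^*(f\mu)\,d^\times t$. Hence
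$$\int_\Omega T_zf\cdot\mu=\int_{F^*}\Bigl(\int_\Omega\beta\cdot\de_t^*(f\mu)\Bigr)d^\times t
=\int_{F^*}\Bigl(\int_\Omega\beta(t^{-1}v)\,f\mu\Bigr)d^\times t=\int_\Omega f\mu$$
by \eqref{beta-eq}. If $f\mu\ge0$, the interchanges are justified by Tonelli's theorem. In the
integrable case, the same computation with $|f\mu|$ allows us to use Fubini's theorem.
\end{proof}

\section{Integration over very stable orbits}\label{int-sec}

\subsection{Setup}\label{setup-sec}

The canonical bundle $\om$ of $\Bun$ has fibers
$$\om_E=\det H^0(\End_0E)\ot\det H^1(\End_0E)^{-1},$$
where $\End_0E$ is the sheaf of traceless endomorphisms. Very stable bundles are stable and form an
open substack $\MM\sub\Bun$. It is a $\mu_2$-gerbe over the variety $M$, so the map $\MM\to M$ is
smooth, and $\om|_\MM$ is the pull-back of $\om_M$.

A {\it chart} is a variety $X$ with a smooth morphism $X\to\Bun$, $x\mapsto E_x$. A {\it map of charts}
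is a smooth morphism over $\Bun$. The fiber product of two charts over $\Bun$ is again a chart.
We write $X^{vs}\sub X$ for the preimage of $\MM$, and $p:X^{vs}\to M$ for the resulting smooth map. Set
$$\La_\kappa=|\om_X|\ot|\om|^{\kappa-1},\qquad \SS_\kappa(X)=\SS(X,\La_\kappa).$$
On $X^{vs}$ we have $\La_\kappa=|\om_p|\ot p^*|\om_M|^\kappa$. So for $\varphi\in\SS_\kappa(X)$ and
$b\in M(F)$ we can consider the integral
\begin{equation}\label{orb-eq}
p_*\varphi(b)=\int_{p^{-1}(b)(F)}\varphi,
\end{equation}
which lies in the line $|\om_M|^\kappa_b$ if it converges.

Every open substack $\UU\sub\Bun$ of finite type has the form $[X/G]$ with $G=\GL_N$. For this chart
the fibers of $p$ are the very stable orbits, and a Haar measure on $G(F)$ identifies $\La_\kappa$ with
$|\om|^\kappa$. By definition, $\SS(\UU,|\om|^\kappa)$ is the space of $G(F)$-coinvariants of
$\SS_\kappa(X)$ (for archimedean $F$, its Hausdorff quotient). If $Y$ is any chart of $\UU$, an element
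$\varphi\in\SS_\kappa(Y)$ has a class $[\varphi]\in\SS(\UU,|\om|^\kappa)$: lift it to $Y\times_\UU X$
using (S2), and push forward to $X$. One has $[q_*\varphi]=[\varphi]$ for every map of charts $q$.
These classes define the transition maps in
$\SS(\Bun,|\om|^\kappa)=\varinjlim_\UU\SS(\UU,|\om|^\kappa)$; see \cite[Sec.\ 2.2, 2.3]{BK}.

\subsection{Change of chart}

It is convenient to let $\varphi$ depend on $b$. For a chart $X$ set
$$\TT_\kappa(X)=\SS(X\times M,\La_\kappa\boxtimes|\om_M|^{1-\kappa}),\qquad
I(\Phi)(b)=\int_{p^{-1}(b)(F)}\Phi(\cdot,b)\quad\text{for }\Phi\in\TT_\kappa(X).$$

\begin{definition}
We call $\Phi\in\TT_\kappa(X)$ {\it good} if $I(\Phi)(b)$ converges absolutely for every $b\in M(F)$ and
$I(\Phi)\in\SS(M,|\om_M|)$. The chart $X$ is {\it good} if all elements of $\TT_\kappa(X)$ are good,
for all $\kappa$ with $\Re(\kappa)\ge1/2$.
\end{definition}

\begin{lemma}\label{chart-lem}
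(i) For every chart $X$, the chart $X^{vs}$ is good.

\noindent
(ii) Let $q:X'\to X$ be a map of charts. If $\Phi\in\TT_\kappa(X')$ is good, then so is $q_*\Phi$.

\noindent
(iii) In the same situation, if $X$ is good, then so is $X'$.
\end{lemma}

\begin{proof}
(i) Here $I$ is restriction to the graph of $p$, which is closed in $X^{vs}\times M$, followed by
push-forward along $p$. Apply (S1) and (S2).

\noindent
(ii) The fiber of $X'$ over $b$ is the preimage under $q$ of the fiber of $X$ over $b$. By Fubini's
theorem, $I(q_*\Phi)$ converges absolutely and equals $I(\Phi)$.

\noindent
(iii) Let $\Phi\in\TT_\kappa(X')$, and choose $\Phi^+\in\TT_{\Re(\kappa)}(X')$ as in Lemma \ref{dom-lem}.
By Tonelli's theorem, $I(\Phi^+)=I(q_*\Phi^+)$ is finite everywhere. Hence $I(\Phi)$ converges
absolutely and equals $I(q_*\Phi)$, which is Schwartz.
\end{proof}

\section{Application to rank $2$ bundles}\label{Bun-sec}

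Let $\Bun^{\le n}\sub\Bun$ be the substack of bundles which, over an algebraic closure, have no line
subbundle of degree $>n$. These substacks are open and of finite type, and they exhaust $\Bun$.
By Riemann--Roch they are empty for $n\ll0$. We will use the fact that the maximal destabilizing
subbundle of a bundle defined over $F$ is itself defined over $F$ \cite[Thm.\ 1.3.7]{HL}.

\subsection{Limits of very stable bundles}

\begin{lemma}\label{limit-lem}
Let $E'\in\Bun(F)$. Suppose that over $\ov F$ there is a nonzero map $u:E\to E'$ from a very stable
bundle $E\in\Bun(\ov F)$. Then either $E'$ is very stable, or $E'\simeq A\oplus A^{-1}L_0$ in $\Bun(F)$
for a line bundle $A$ on $C$ with $H^1(A^2L_0^{-1})=0$.
\end{lemma}

\begin{proof}
The determinant of $u$ is a constant. If it is nonzero, $u$ is an isomorphism. Otherwise $u$ is a nonzero
map $E\to A$ to a line subbundle $A\sub E'_{\ov F}$. Since $E^\vee\simeq E\ot L_0^{-1}$, its transpose is a
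nonzero map $u':A^{-1}L_0\to E$, and $uu'=0$. If $H^1(A^2L_0^{-1})\ne0$, then Serre duality gives a
nonzero map $A\to A^{-1}L_0\ot\om_C$. The composition
$$E\xrightarrow{\ u\ }A\longrightarrow A^{-1}L_0\ot\om_C\xrightarrow{\ u'\ }E\ot\om_C$$
is then nonzero and has square zero, which is impossible. So $H^1(A^2L_0^{-1})=0$, and
$2\deg A-d\ge g-1>0$ by Riemann--Roch. Thus $A$ is the maximal destabilizing subbundle, and it is defined
over $F$. The determinant identifies $E'/A$ with $A^{-1}L_0$, and the extension splits because its class
lies in $H^1(A^2L_0^{-1})$.
\end{proof}

\subsection{Spaces of extensions}\label{ext-sec}

Fix an integer $n$ with $2n-d\ge g-1$, and set
\begin{equation}\label{z-eq}
m=2n-d,\qquad r=m+g-1,\qquad z=r+2m(\kappa-1)=(2\kappa-1)m+g-1.
\end{equation}
Let $\PP$ be the smooth stack of line bundles $A$ of degree $n$ with $H^1(A^2L_0^{-1})=0$. For large $k$,
the pairs consisting of such an $A$ and a basis of $H^0(A\ot\om_C^k)$ form a variety, open in a Quot
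scheme. Its map to $\PP$ is smooth and surjective, also on $F$-points. Since $m>0$, we have
$H^0(A^{-2}L_0)=0$. So the extensions
$$0\to A^{-1}L_0\to E\to A\to0$$
have no automorphisms, and they are parametrized by a vector bundle of rank $r$ over this variety, with
fibers $H^1(A^{-2}L_0)$. Its total space maps to $\Bun$. The pull-back of $\om$ to it comes from the base,
as does any line bundle on a vector bundle over a smooth variety.

Cover the base by finitely many open sets $S$ over which this vector bundle, this line bundle and $\om_S$
are trivial. We get finitely many varieties $V=S\times\A^r$ over $\Bun$, which we call the
{\it extension charts of degree $n$}. Every bundle $A\oplus A^{-1}L_0$ with $A\in\PP(F)$ occurs at an
$F$-point of one of them. Set $V^\circ=S\times(\A^r\setminus0)$. Choose trivializations $ds$ of $\om_S$
and $\eta$ of $\om|_V$, and trivialize $\La_\kappa$ by
$$\mu=|ds\,dv|\cdot|\eta|^{\kappa-1}.$$

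\begin{lemma}\label{ext-lem}
(i) $V$ is a chart of $\Bun^{\le n}$. The preimage of $\Bun^{\le n-1}$ is $V^\circ$, and it contains
$V^{vs}$.

\noindent
(ii) For $a\in F^*$, the dilation $\de_{a^2}$ is an automorphism of this chart, and
$\de_{a^2}^*\mu=|a|^{2z}\mu$.

\noindent
(iii) For $t\in F^*$, the dilation $\de_t$ preserves $V^{vs}$ and the fibers of $p$. Viewing $\mu$ as a
section of $|\om_p|\ot p^*|\om_M|^\kappa$ on $V^{vs}(F)$, we have $\de_t^*\mu=|t|^z\mu$.
\end{lemma}

\begin{proof}
(i) Let $\QQ$ be the stack of surjections $E\to A$ with $E\in\Bun$ and $A\in\PP$. Then
$V=S\times_\PP\QQ$ is smooth over $\QQ$. The stack $\QQ$ is open in a relative Quot scheme over $\Bun$.
It is smooth over $\Bun$, because the obstruction space $\Ext^1(A^{-1}L_0,A)=H^1(A^2L_0^{-1})$ vanishes.
So $V$ is a chart.

A line subbundle of degree $\ge n$ in $E_{s,v}$ cannot lie in $A^{-1}L_0$, so it maps isomorphically
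onto $A$. Hence it has degree $n$, and it exists exactly when $v=0$. In that case $E_{s,v}$ is unstable.

\noindent
(ii) There is an isomorphism of families $E_{s,v}\to E_{s,a^2v}$ which acts by $a$ on $A^{-1}L_0$ and by
$a^{-1}$ on $A$. It respects determinants, so it makes $\de_{a^2}$ an automorphism of the chart. The ratio
$\de_{a^2}^*\eta/\eta$ is an invertible function on $S\times\A^r$. Hence it does not depend on $v$, and we
can compute it at $v=0$. There our isomorphism acts on
$$\End_0E_{s,0}=A^{-2}L_0\oplus\OO\oplus A^2L_0^{-1}$$
by $(a^2,1,a^{-2})$. Since $2\chi(A^{-2}L_0)-2\chi(A^2L_0^{-1})=-4m$, it acts on the fiber of $\om$ by
$a^{-4m}$. Pull-back uses the inverse of this action, so
\begin{equation}\label{eta-eq}
\de_{a^2}^*\eta=a^{4m}\eta.
\end{equation}
Together with $\de_t^*dv=t^r dv$, this gives the assertion.

\noindent
(iii) The argument for \eqref{eta-eq} works over $\ov F$, where we can write $t=a^2$. It shows that
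$\de_t$ preserves $V^{vs}$, that $p\de_t=p$, and that $\de_t^*\eta=t^{2m}\eta$ as sections of $p^*\om_M$.
These statements then hold over $F$, and $\de_t^*\mu=|t|^{r+2m(\kappa-1)}\mu$.
\end{proof}

\subsection{Main theorems}\label{main-sec}

\begin{theorem}\label{main-thm}
Let $X$ be a chart, $\Re(\kappa)\ge1/2$ and $\varphi\in\SS_\kappa(X)$. Then the integral \eqref{orb-eq}
converges absolutely for every $b\in M(F)$, and $p_*\varphi$ is smooth. For every
$\psi\in\SS(M,|\om_M|^{1-\kappa})$ we have
\begin{equation}\label{distr-eq}
\int_{X^{vs}(F)}\varphi\cdot p^*\psi=\int_{M(F)}p_*\varphi\cdot\psi,
\end{equation}
and both sides converge absolutely. The maps $p_*$ induce a map
$$\pi_\kappa:\SS(\Bun,|\om|^\kappa)\to C^\infty(M(F),|\om_M|^\kappa).$$
\end{theorem}

In particular, for every open substack $[X/\GL_N]\sub\Bun$, the pair $(X^{vs},X)$ is $|\om|^\kappa$-nice in
the sense of \cite[Def.\ 5.1]{BKP}.

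\begin{proof}
We show by induction on $n$ that all charts of $\Bun^{\le n}$ are good. For $n\ll0$ they are empty.
Assume that all charts of $\Bun^{\le n-1}$ are good.

\medskip
\noindent
{\bf Step 1}. {\it An extension chart $V$ of degree $n$ is good.}
Write $\Phi\in\TT_\kappa(V)$ as $f\mu$, with $f\in\SS(S\times M\times\A^r,|\om_M|^{1-\kappa})$.
By \eqref{z-eq} we have $\Re(z)\ge g-1>0$. So $T\Phi:=T_zf\cdot\mu$ lies in $\TT_\kappa(V^\circ)$ by
Lemma \ref{av-lem}(i). It is good, since $V^\circ$ is a chart of $\Bun^{\le n-1}$.

By Lemma \ref{ext-lem}(iii), we can apply Lemma \ref{av-lem}(ii) to $\Omega=p^{-1}(b)(F)\times\{b\}$,
after choosing a basis of the line $\om_M|_b$. Applied to a majorant
$\Phi^+\in\TT_{\Re(\kappa)}(V)$ of $\Phi$, it gives $I(\Phi^+)(b)=I(T\Phi^+)(b)<\infty$. So $I(\Phi)(b)$
converges absolutely. Applied to $\Phi$ itself, it now gives $I(\Phi)=I(T\Phi)$, which is Schwartz.

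\medskip
\noindent
{\bf Step 2}. {\it Every chart $X$ of $\Bun^{\le n}$ is good.}
The extension charts of degree $\le n$ are finite in number. They are good by Step 1 and the induction
hypothesis. Let $q_j:X_j\to X$ run over the inclusion of $X^{vs}$ and the projections
$X\times_\Bun V\to X$ for these charts $V$. Each $X_j$ is good by Lemma \ref{chart-lem}(i),(iii).

Let $O\sub X\times M$ be the locus of $(x,b)$ with $\Hom(E_b,E_x)=0$, where $E_b$ is the bundle
corresponding to a geometric point $b$. It is open, by semicontinuity applied on a smooth cover of $\MM$,
and it does not meet the graph of $p$. By Lemma \ref{limit-lem}, the smooth morphism
$$O\sqcup\bigsqcup_j(X_j\times M)\to X\times M$$
is onto on $F$-points. By (S2), every $\Phi\in\TT_\kappa(X)$ can therefore be written as
$\Phi_O+\sum_jq_{j*}\Phi_j$, where $\Phi_O$ vanishes outside $O(F)$ and $\Phi_j\in\TT_\kappa(X_j)$.
The integrand of $I(\Phi_O)$ is zero, and the other terms are good by Lemma \ref{chart-lem}(ii).
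This completes the induction.

\medskip
\noindent
{\bf Step 3}. Any chart $X$ maps to some $\Bun^{\le n}$, so it is good. Take $\Phi=\varphi\boxtimes\psi$,
so that $I(\Phi)=p_*\varphi\cdot\psi$. Choosing $\psi$ with $\psi(b)\ne0$, we see that \eqref{orb-eq}
converges absolutely and that $p_*\varphi$ is smooth near $b$. For any $\psi$ we have
$$\int_{X^{vs}(F)}|\varphi\cdot p^*\psi|\le\int_{M(F)}I(\Phi^+)<\infty,$$
and \eqref{distr-eq} follows from Fubini's theorem.

Fubini's theorem also gives $p_*q_*=p_*$ for every map of charts $q$. So for open substacks $[X/G]$ the maps
$p_*$ are $G(F)$-invariant and compatible with the transition maps. For archimedean $F$, the functional
$\varphi\mapsto p_*\varphi(b)$ is the pointwise limit of a sequence of integrals over compact sets. By the
Banach--Steinhaus theorem it is continuous, so it factors through the Hausdorff coinvariants.
Thus $\pi_\kappa$ is well defined.
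\end{proof}

The boundedness theorem also follows from Lemma \ref{ext-lem}. This time the integral over $F^*$ takes the
form of a geometric series.

\begin{theorem}\label{bound-thm}
Let $F$ be non-archimedean. The map $\SS(\Bun^{\le n},|\om|^\kappa)\to\SS(\Bun,|\om|^\kappa)$ is bijective
if $\Re(\kappa)\ge1/2$ and $n>g-2+d/2$. For arbitrary $\kappa\in\C$ it is bijective for all
sufficiently large $n$.
\end{theorem}

\begin{proof}
By \eqref{z-eq}, $\Re(z)$ is positive for $\Re(\kappa)\ge1/2$, and for any $\kappa$ it vanishes for at most
one $n$. So it suffices to show that
$$j:\SS(\Bun^{\le n-1},|\om|^\kappa)\to\SS(\Bun^{\le n},|\om|^\kappa)$$
is bijective when $m>2g-2$ and $\Re(z)\ne0$. Let $\varpi$ be a uniformizer, and set $\de=\de_{\varpi^2}$
and $c=|\varpi|^{2z}\ne1$. Below, $V$ denotes an extension chart of degree $n$.

For a chart $Y$ of $\Bun^{\le n}$, let $Y^\circ$ be the preimage of $\Bun^{\le n-1}$. Since $m>2g-2$, every
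line bundle $A$ of degree $n$ has $H^1(A^2L_0^{-1})=0$. So the bundles at points outside $Y^\circ$ have the
form $A\oplus A^{-1}L_0$. Hence $Y^\circ$ and the charts $Y\times_\Bun V$ cover $Y$, also on $F$-points.

\medskip
\noindent
{\bf Step 1}. {\it $j$ is surjective.}
By (S2) and this covering, it is enough to consider the class of an element $f\mu\in\SS_\kappa(V)$.
Lemma \ref{ext-lem}(ii) gives $[f\mu]=c[(f\circ\de)\mu]$. Hence $(1-c)[f\mu]=c[(f\circ\de-f)\mu]$.
The function $f\circ\de-f$ vanishes on the zero section, so it is Schwartz on $V^\circ$.

\medskip
\noindent
{\bf Step 2}. {\it Decomposition into shells.}
Let $\wt Y$ be the blow-up of $Y$ along the reduced subscheme $Y\setminus Y^\circ$. Its formation commutes
with base change along maps of charts. In particular it is smooth, since $\wt V$ is. Let $\wt\SS(Y)$ be the
space of Schwartz sections on $\wt Y$ of the pull-back of $\La_\kappa$. It contains $\SS_\kappa(Y)$.
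By (S2), a map of charts $q:Y'\to Y$ gives a map $q_*:\wt\SS(Y')\to\wt\SS(Y)$, which is onto if $q$ is onto
on $F$-points.

Choose a function $\nu:Y^\circ(F)\to\Z$ which, locally on $\wt Y(F)$, differs by a constant from the
valuation of an equation of the exceptional divisor. It exists because $\wt Y(F)$ is a disjoint union of
small compact open sets. For $\varphi\in\wt\SS(Y)$ set
$$x_k=[\varphi\cdot1_{\nu=k}]\in\SS(\Bun^{\le n-1},|\om|^\kappa).$$
These classes vanish for $k\ll0$. We claim that for all $\varphi\in\wt\SS(Y)$,
\begin{equation}\label{geom-eq}
x_{k+2}=c\,x_k\quad\text{for }k\gg0.
\end{equation}

Two choices of $\nu$ differ by a locally constant function on $\wt Y(F)$. So, after splitting $\varphi$ into
finitely many pieces, a change of $\nu$ only shifts the sequence $(x_k)$ of each piece, and the claim does
not depend on $\nu$. If $q:Y'\to Y$ is a map of charts and we use $\nu\circ q$ on $Y'$, then $\varphi'$ and
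$q_*\varphi'$ have the same sequence. Thus the claim passes from $V$ to $Y\times_\Bun V$, and from our
covering to $Y$. It is trivial for $Y^\circ$. On $V$ take $\nu=\min_i\val(v_i)$ and write $\varphi=f\mu$.
Since $f$ is locally constant and compactly supported on $\wt V(F)$, we have $f\circ\de=f$ where $\nu$ is
large. So \eqref{geom-eq} follows from Lemma \ref{ext-lem}(ii).

\medskip
\noindent
{\bf Step 3}. {\it $j$ is injective.}
Write $\Bun^{\le n}=[X/G]$. For $\varphi\in\wt\SS(X)$ define
$$R(\varphi)=(1-c)^{-1}\sum_{k\in\Z}(x_{k+2}-c\,x_k),$$
a finite sum by \eqref{geom-eq}. This expression is linear and is unchanged by shifts of the sequence, so
$R$ does not depend on $\nu$. It is therefore invariant under $G(F)$, which acts by automorphisms of the
chart $X$. For $\varphi\in\SS_\kappa(X^\circ)$ almost all $x_k$ vanish, and
$R(\varphi)=\sum_kx_k=[\varphi]$. Hence the restriction of $R$ to $\SS_\kappa(X)$ induces a left inverse
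of $j$.
\end{proof}

\end{document}
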